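\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}_\Omega}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Xs}{\mathcal{X}_s(\Omega^c)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\Large\bf A Short Proof of the $L^2$ Solvability of Fractional Neumann Problems on Bounded Lipschitz Domains
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}. Primary 35R11; Secondary 35B65, 46E35.
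\endgraf{\it Key words and phrases}. Fractional Laplacian, nonlocal Neumann condition, Lipschitz domain, Rellich inequality, weighted energy, non-tangential maximal function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.} Fix $n\ge2$, $s\in(0,1)$, and a bounded Lipschitz domain $\Omega$ of $\rn$. Ma and Yang \cite{MY} recently proved that the solution of $(-\Delta)^su=0$ in $\Omega$ with weighted $L^2$ exterior Neumann data satisfies an $H^{3s/2}(\Omega)$ estimate, weighted estimates for its derivatives, and a non-tangential maximal estimate. We give a short and elementary proof of these results in full. Comparing the solution with its composition with an inward flow yields a Rellich type bound for the energy in a boundary layer. Integrating this bound over the width of the layer and applying a Hardy inequality along the flow gives one weighted energy estimate, from which all the conclusions follow. The proof uses no Besov spaces, iteration, interpolation, traces, or reflections.
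\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main results}

Throughout this paper we fix an integer $n\ge2$, an order $s\in(0,1)$, and a bounded Lipschitz domain $\Omega$ of $\rn$, and we write $\Omega^c:=\rn\setminus\Omega$. Our subject is the problem
\begin{equation}\label{e:problem}
\left\{\begin{aligned}
(-\Delta)^su&=0 &&\text{in}\ \ \Omega,\\
\mathcal N_su&=g &&\text{in}\ \ \Omega^c.
\end{aligned}\right.
\end{equation}
With $K(x,y):=|x-y|^{-n-2s}$ and $c_{(n,s)}:=s2^{2s}\pi^{-n/2}\Gamma(\frac n2+s)/\Gamma(1-s)$, the two operators are
\begin{align*}
(-\Delta)^su(x)&:=c_{(n,s)}\,\mathrm{P.V.}\int_{\rn}K(x,y)[u(x)-u(y)]\,dy,\\
\mathcal N_su(z)&:=c_{(n,s)}\int_\Omega K(x,z)[u(z)-u(x)]\,dx.
\end{align*}

We keep the setting of \cite{MY}. Put $\delta:=\dist(\cdot,\partial\Omega)$ and, on $\Omega^c$,
\begin{equation*}
a_s(z):=(1-s)\frac{\delta(z)^{-s}}{1+\delta(z)^{n+s}}
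\qquad\text{and}\qquad d\sigma_s(z):=a_s(z)\,dz.
\end{equation*}
The data are taken from $\Xs:=L^2(\Omega^c,a_s^{-1}\,dz)$. They are integrable, because $\sigma_s$ is a finite measure (see Lemma~\ref{l:geom}(i)). For an open set $G\subset\rn$, put $\mathcal Q_G:=\mathbb R^{2n}\setminus(G^c\times G^c)$ and
\begin{equation*}
\mathcal E_G(u,\phi):=\frac{c_{(n,s)}}2\iint_{\mathcal Q_G}K(x,y)[u(x)-u(y)][\phi(x)-\phi(y)]\,dx\,dy.
\end{equation*}
The \emph{energy space} $\V$ consists of the measurable functions $u:\rn\to\mathbb R$ for which
\begin{equation*}
\|u\|_{\V}^2:=\|u\|_{L^2(\Omega)}^2+\E(u,u)<\infty.
\end{equation*}
It is a Hilbert space (see \cite[Proposition 3.1]{DRV17}).

\begin{definition}\label{d:weak}
Suppose that $g\in\Xs$ and $\int_{\Omega^c}g\,dz=0$. A \emph{weak solution} to \eqref{e:problem} is a function $u\in\V$ such that $\int_\Omega u\,dx=0$ and
\begin{equation}\label{e:weak}
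\E(u,\phi)=\int_{\Omega^c}g\phi\,dz
\end{equation}
for any $\phi\in\V_g:=\{\phi\in\V:\int_{\Omega^c}|\phi|^2|g|\,dz<\infty\}$.
\end{definition}

\subsection{Main results}

The non-tangential maximal function of a function $h$ on $\Omega$, introduced in \cite{CFR26}, is given at $z\in\Omega^c$ by
\begin{equation*}
h^*(z):=\sup_{x\in\Gamma(z)}|h(x)|,\qquad\text{where}\quad\Gamma(z):=\{x\in\Omega:|x-z|\le2\delta(x)\}
\end{equation*}
and $\sup\varnothing:=0$. The two theorems below are due to Ma and Yang \cite[Theorems 1.3 and 1.6]{MY}. The contribution of this paper is a simpler proof of them.

\begin{theorem}\label{t1}
Suppose that $n\ge2$, that $s\in(0,1)$, and that $\Omega\subset\rn$ is a bounded Lipschitz domain. For any $g\in\Xs$ with $\int_{\Omega^c}g\,dz=0$, there is exactly one weak solution $u$ to \eqref{e:problem}. It is smooth in $\Omega$, lies in $H^{3s/2}(\Omega)$, and obeys the estimates
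\begin{equation}\label{e:sob}
\|u\|_{H^{3s/2}(\Omega)}\le C\|g\|_{\Xs},
\end{equation}
\begin{equation}\label{e:grad}
\left[\int_\Omega\delta^{2-3s}|\nabla u|^2\,dx\right]^{1/2}\le C\|g\|_{\Xs},
\end{equation}
and
\begin{equation}\label{e:nt}
\left\|\left(\delta^{1-s}|\nabla u|\right)^*\right\|_{L^2(\Omega^c,\sigma_s)}\le C\|g\|_{\Xs},
\end{equation}
with a constant $C=C(n,s,\Omega)$.
\end{theorem}

The second theorem concerns the array $D^mu$ of all partial derivatives of order $m$.

\begin{theorem}\label{t2}
In the setting of Theorem~\ref{t1}, for any integer $m\ge1$,
\begin{equation*}
\left[\int_\Omega\delta^{2m-3s}|D^mu|^2\,dx\right]^{1/2}\le C\|g\|_{\Xs},
\end{equation*}
with a constant $C=C(n,s,m,\Omega)$.
\end{theorem}

\begin{remark}
No result of \cite{MY} is used below. Beyond basic analysis, we quote three standard facts: the completeness of $\V$, the intrinsic description \eqref{e:norm} of $H^a(\Omega)$, and the mean value formula \eqref{e:mv} for $s$-harmonic functions. We do not recover the intermediate Besov estimate \cite[Proposition 3.4]{MY}, and we make no claim about the behavior of the constants as $s\to1^-$.
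\end{remark}

\subsection{Background and ideas of the proof}

For the Laplacian on Lipschitz domains, the $L^2$ Dirichlet problem was solved by Dahlberg \cite{Dah77} in 1977, and the $L^2$ Neumann problem by Jerison and Kenig \cite{JK81} in 1981. The latter work rests on the Rellich identity, as does the layer potential approach of Verchota \cite{Ve84}. Rellich estimates in the form of bounds for the energy in a boundary layer appear in homogenization; see Shen \cite{Sh17}. A variational route to regularity on Lipschitz domains, based on translations in a cone of directions, was developed by Savar\'e \cite{Sa98}.

For fractional Dirichlet problems, the role of the Rellich identity is played by the Pohozaev identity of Ros-Oton and Serra \cite{RS14}; see also \cite{DFW21,Or26} for identities obtained with general vector fields and deformations. Colombo, Fern\'andez-Real, and Ros-Oton \cite{CFR26} used a Pohozaev identity to solve the Dirichlet problem with data in $L^2(\Omega^c,\sigma_s)$. Savar\'e's method was carried over to fractional Dirichlet problems in \cite{BN23,BLN24}. Problem \eqref{e:problem} goes back to Dipierro, Ros-Oton, and Valdinoci \cite{DRV17}. Its well-posedness in the energy space is treated in \cite{FK24,GH24}, and its boundary H\"older regularity in \cite{AFR23}.

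To our knowledge, the only earlier proof of Theorem~\ref{t1} is the one in \cite{MY}. It first obtains \eqref{e:sob} by Savar\'e's method, an infinite iteration in Besov spaces, and real interpolation. It then deduces a weighted bound for the nonlocal tails of $u$ by flattening the boundary and reflecting, with separate arguments for $s<1/3$, $s=1/3$, $1/3<s<2/3$, and $s\ge2/3$. Interior estimates finally give \eqref{e:grad} and \eqref{e:nt}.

We replace the first two stages by a direct proof of the weighted energy estimate
\begin{equation}\label{e:key}
\int_\Omega\int_{\rn}\frac{K(x,y)|u(x)-u(y)|^2}{[\delta(x)+|x-y|]^s}\,dy\,dx\le C\|g\|_{\Xs}^2.
\end{equation}
After subtracting from $u$ an explicit function supported in $\Omega^c$, we have a function $v$ with $\E(v,\phi)=\int_\Omega f\phi\,dx$ for any $\phi\in\V$, where $\delta^{s/2}f\in L^2(\Omega)$. Let $\Phi_t$ be a smooth flow that pushes $\Omega$ into itself. Up to a factor $1+O(t)$, the energy of $v\circ\Phi_t$ on $\Omega$ equals the energy of $v$ on $\Phi_t(\Omega)$, which misses a boundary layer of width $t$. Testing the equation with $v-v\circ\Phi_t$ therefore bounds the energy of $v$ in this layer. The same comparison is made in \cite[Section 3.1]{MY}, following \cite{Sa98,BLN24}. There the layer term is discarded and the energy of $v-v\circ\Phi_t$ is kept. We do the opposite, and this is the source of the simplification.

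Integrating the layer estimate against $t^{-1-s}\,dt$ produces the weight in \eqref{e:key}. On the other side there appears the pairing of $f$ with a derivative of order $s$ of $u$ along the flow. By a Hardy inequality, this pairing is at most $C\|g\|_{\Xs}$ times the left-hand side of \eqref{e:grad}. By an interior estimate, that left-hand side is controlled by the square root of the integral in \eqref{e:key}. Hence the pairing can be absorbed. The argument is the same for all $s\in(0,1)$, and the $H^{3s/2}$ regularity comes out at the end as a consequence.

The auxiliary steps use known ideas, although we prove each of them. Inward flows on rough domains are studied by Ball and Zarnescu \cite[Section 4]{BZ17}. The splitting of $u$ is that of \cite[Lemma 2.5]{MY}, which builds on \cite{AFR23}. Averaging the Poisson kernel over the radius is a classical device (see \cite{BB99,Fa16} and \cite[Lemma 5.2]{MY}). Lemma~\ref{l:nt} is a continuous form of the Whitney cube argument in \cite[Proposition 5.4]{MY}. Passing from weighted derivative bounds to Sobolev regularity is familiar from \cite[Section 4]{JK95}.

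Section~\ref{s2} constructs the flow and the weak solution. Section~\ref{s3} proves \eqref{e:key}, and Section~\ref{s4} deduces Theorems~\ref{t1} and~\ref{t2}.

We close this section with our notation. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants depend only on $n$, $s$, and $\Omega$, and on the order $m$ of differentiation when one is present. In particular, they never depend on the parameters $t$ and $\eps$. For any $x\in\Omega$, $y\in\rn$, and $w\in C^m(\Omega)$, we set
\begin{equation*}
d(x,y):=\delta(x)+|x-y|\qquad\text{and}\qquad M_mw(x):=\sup_{B(x,\delta(x)/2)}|D^mw|.
\end{equation*}
Note that $\max\{\delta(x),\delta(y)\}\le d(x,y)$. The null set $\partial\Omega$ is ignored in integrals.

\section{Preliminaries}\label{s2}

This section collects the geometric facts that we need and solves \eqref{e:problem} in the energy space.

\subsection{Function spaces and an inward flow}

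The Lipschitz condition on $\Omega$ provides $r_0,L\in(0,\infty)$ with the following property. For any $p\in\partial\Omega$, there are a rigid coordinate system and an $L$-Lipschitz function $\varphi:\mathbb R^{n-1}\to\mathbb R$ such that $\Omega$ coincides in $B(p,2r_0)$ with $G_p:=\{(x',x_n):x_n>\varphi(x')\}$. In particular, $\delta=\dist(\cdot,\partial G_p)$ in $B(p,r_0)$.

The space $H^a(\Omega)$ consists of the restrictions to $\Omega$ of functions in $H^a(\rn)$, with the quotient norm. For $\gamma\in(0,1)$, put
\begin{equation*}
[w]_\gamma^2:=\iint_{\Omega\times\Omega}\frac{|w(x)-w(y)|^2}{|x-y|^{n+2\gamma}}\,dx\,dy.
\end{equation*}
Since $\Omega$ is Lipschitz, we have (see \cite[Chapter 3]{McL00})
\begin{equation}\label{e:norm}
\|w\|_{H^a(\Omega)}\sim\|w\|_{L^2(\Omega)}+
\begin{cases}
[w]_a,&a\in(0,1),\\
\|\nabla w\|_{L^2(\Omega)},&a=1,\\
\|\nabla w\|_{L^2(\Omega)}+[\nabla w]_{a-1},&a\in(1,2),
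\end{cases}
\end{equation}
and $w\in H^a(\Omega)$ whenever the right-hand side is finite.

\begin{lemma}\label{l:flow}
There exist $t_0\in(0,\infty)$ and a vector field $X\in C_{\rm c}^\infty(\rn;\rn)$ whose flow $\{\Phi_t\}_{t\in\mathbb R}$ satisfies, for any $x\in\Omega$ and $t\in[0,t_0]$,
\begin{equation}\label{e:flow}
\Phi_t(x)\in\Omega\qquad\text{and}\qquad\delta(\Phi_t(x))\ge\max\{\delta(x),t\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_+:=\dist(\cdot,\Omega^c)$. For $p\in\partial\Omega$, let $\nu_p$ be the vector $(0,\ldots,0,1+L)$ in the coordinates at $p$. Then $G_p+B(\tau\nu_p,\tau)\subset G_p$ for any $\tau>0$. Applying this to the ball $B(x,\delta(x))\subset G_p$, we obtain
\begin{equation}\label{e:step}
\delta_+(x+\tau\nu_p)\ge\delta_+(x)+\tau
\end{equation}
whenever $x\in\Omega$ and both $x$ and $x+\tau\nu_p$ lie in $B(p,r_0)$.

Cover $\partial\Omega$ by finitely many balls $B(p_j,r_0)$ with $p_j\in\partial\Omega$. Choose $t_0>0$ and nonnegative $\chi_j\in C_{\rm c}^\infty(B(p_j,r_0))$ such that $\chi:=\sum_j\chi_j$ equals $1$ on $\{\delta\le t_0\}$, and let $X:=\sum_j\chi_j\nu_{p_j}$. Given $x\in\Omega$, perform the translations by $\tau\chi_j(x)\nu_{p_j}$ one after another. For small $\tau>0$, \eqref{e:step} applies to each nonzero one, and hence
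\begin{equation*}
\delta_+(x+\tau X(x))\ge\delta_+(x)+\tau\chi(x).
\end{equation*}
Now $\delta_+$ is Lipschitz and $\Phi_\tau(x)=x+\tau X(x)+O(\tau^2)$. Thus the Lipschitz function $h(t):=\delta_+(\Phi_t(x))$ satisfies $h'(t)\ge\chi(\Phi_t(x))\ge0$ for almost every $t$ with $h(t)>0$. Since $h(0)>0$, it follows that $h$ is positive and nondecreasing on $[0,\infty)$, and that $h'\ge1$ almost everywhere as long as $h\le t_0$. This gives \eqref{e:flow} and completes the proof of Lemma~\ref{l:flow}.
\end{proof}

We fix this flow and put $\Lambda:=1+\|X\|_{L^\infty(\rn)}$. By Gr\"onwall's inequality, for any $x,y\in\rn$ and $t\in\mathbb R$,
\begin{equation}\label{e:dist}
|\Phi_t(x)-\Phi_t(y)|\le e^{C|t|}|x-y|\qquad\text{and}\qquad e^{-C|t|}\le\det D\Phi_t(x)\le e^{C|t|}.
\end{equation}
By \eqref{e:flow}, for any $x\in\Omega$ and $t\in(0,t_0]$,
\begin{equation}\label{e:ball}
B(\Phi_t(x),t)\subset\Omega\cap B(x,\Lambda t).
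\end{equation}

\subsection{Energy estimates}

For any $z\notin\overline\Omega$, let $\rho(z):=\int_\Omega K(x,z)\,dx$. The following facts are standard; part (iii) is a weak form of the fractional Hardy inequality.

\begin{lemma}\label{l:geom}
The following estimates hold.
\begin{itemize}
\item[\rm(i)] For any $x\in\Omega$ and $r>0$, $\int_{B(x,r)}\delta^{-s}\,dz\lesssim r^{n-s}$. Moreover, $\sigma_s(\Omega^c)<\infty$.
\item[\rm(ii)] For any $z\notin\overline\Omega$, $[1+\delta(z)^{-s}]a_s(z)\lesssim\rho(z)$.
\item[\rm(iii)] For any $\phi\in\V$, $\int_\Omega\delta^{-s}|\phi|^2\,dx\lesssim\|\phi\|_{\V}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (i). Let $p\in\partial\Omega$. In $B(p,r_0)$ we have $\delta(z)\sim|z_n-\varphi(z')|$, so Fubini's theorem gives $\int_{B(p,r)}\delta^{-s}\,dz\lesssim r^{n-s}$ for $r\le r_0$. Thus $\delta^{-s}$ is locally integrable. Since $\delta(z)\sim|z|$ for large $|z|$, the same bound holds for $r>r_0$, and $\sigma_s(\Omega^c)<\infty$. If $\delta(x)\le2r$, then $B(x,r)\subset B(p,3r)$ for some $p\in\partial\Omega$. Otherwise $\delta\ge r$ on $B(x,r)$. In both cases (i) follows.

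For (ii), take $x\in\Omega$ with $|x-z|<2\delta(z)$ and let $t:=\min\{\delta(z),t_0\}$. Integrating $K(\cdot,z)$ over the ball on the left of \eqref{e:ball}, we find that
\begin{equation*}
\rho(z)\gtrsim t^n\delta(z)^{-n-2s}\sim\min\left\{\delta(z)^{-2s},\delta(z)^{-n-2s}\right\}\gtrsim[1+\delta(z)^{-s}]a_s(z).
\end{equation*}

For (iii), let $\phi_t(x)$ be the mean of $\phi$ over $B(\Phi_t(x),t)$, where $x\in\Omega$ and $t\in(0,t_0]$. By \eqref{e:ball} and Jensen's inequality,
\begin{equation*}
|\phi_t(x)-\phi_{t/2}(x)|^2\lesssim t^{2s-n}\int_{\Omega\cap B(x,\Lambda t)}\int_\Omega K(y,z)|\phi(y)-\phi(z)|^2\,dz\,dy.
\end{equation*}
Fubini's theorem and (i) then give $\|\delta^{-s/2}(\phi_t-\phi_{t/2})\|_{L^2(\Omega)}\lesssim t^{s/2}\|\phi\|_{\V}$. Also $|\phi_{t_0}|\lesssim\|\phi\|_{L^2(\Omega)}$, and $\phi_t\to\phi$ at Lebesgue points as $t\to0^+$. Summing over $t=2^{-k}t_0$, $k\ge0$, yields (iii). This completes the proof of Lemma~\ref{l:geom}.
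\end{proof}

Given $g\in\Xs$, define $b$ on $\rn$ and $f$ on $\Omega$ by
\begin{equation}\label{e:bf}
b:=\begin{cases}0&\text{in }\Omega,\\ g/(c_{(n,s)}\rho)&\text{in }\Omega^c,\end{cases}
\qquad\text{and}\qquad
f(x):=c_{(n,s)}\int_{\Omega^c}K(x,z)b(z)\,dz.
\end{equation}

\begin{lemma}\label{l:energy}
Suppose that $g\in\Xs$ and $\int_{\Omega^c}g\,dz=0$.
\begin{itemize}
\item[\rm(i)] The functions in \eqref{e:bf} satisfy
\begin{equation}\label{e:data}
\E(b,b)+\int_\Omega\int_{\Omega^c}\frac{|b(z)|^2}{|x-z|^{n+3s}}\,dz\,dx+\int_\Omega\delta^s|f|^2\,dx\lesssim\|g\|_{\Xs}^2.
\end{equation}
\item[\rm(ii)] Problem \eqref{e:problem} has exactly one weak solution $u$. With $v:=u-b$, one has $\|u\|_{\V}+\|v\|_{\V}\lesssim\|g\|_{\Xs}$ and, for any $\phi\in\V$,
\begin{equation}\label{e:v}
\E(v,\phi)=\int_\Omega f\phi\,dx.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (i). If $x\in\Omega$ and $z\in\Omega^c$, then $|x-z|\ge\max\{\delta(x),\delta(z)\}$. By this and Lemma~\ref{l:geom}(ii), the first two terms in \eqref{e:data} are bounded by a multiple of
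\begin{equation*}
\int_{\Omega^c}(1+\delta^{-s})\rho|b|^2\,dz\sim\int_{\Omega^c}\frac{1+\delta^{-s}}{\rho}|g|^2\,dz\lesssim\|g\|_{\Xs}^2.
\end{equation*}
The third term is controlled by the second. Indeed, $\int_{\Omega^c}|x-z|^{-n-s}\,dz\lesssim\delta(x)^{-s}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:fabs}
\delta(x)^s\left[\int_{\Omega^c}K(x,z)|b(z)|\,dz\right]^2\lesssim\int_{\Omega^c}\frac{|b(z)|^2}{|x-z|^{n+3s}}\,dz.
\end{equation}

We turn to (ii). For any $\phi\in\V$,
\begin{equation}\label{e:split}
\E(b,\phi)=c_{(n,s)}\int_\Omega\int_{\Omega^c}K(x,z)b(z)[\phi(z)-\phi(x)]\,dz\,dx=\int_{\Omega^c}g\phi\,dz-\int_\Omega f\phi\,dx.
\end{equation}
The splitting is legitimate: the double integral converges absolutely since $b\in\V$, and so does its part containing $\phi(x)$, by \eqref{e:fabs} and Lemma~\ref{l:geom}(iii). From \eqref{e:split}, (i), and Lemma~\ref{l:geom}(iii), we deduce that $|\int_{\Omega^c}g\phi\,dz|\lesssim\|g\|_{\Xs}\|\phi\|_{\V}$. On the closed subspace of $\V$ where $\int_\Omega\phi\,dx=0$, we have
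\begin{equation*}
\|\phi\|_{L^2(\Omega)}^2=\frac1{2|\Omega|}\iint_{\Omega\times\Omega}|\phi(x)-\phi(y)|^2\,dx\,dy\lesssim\E(\phi,\phi).
\end{equation*}
The Riesz representation theorem thus gives an element $u$ of this subspace, with $\|u\|_{\V}\lesssim\|g\|_{\Xs}$, that satisfies \eqref{e:weak} for any $\phi$ in the subspace. Both sides of \eqref{e:weak} vanish for constant $\phi$, so \eqref{e:weak} holds for any $\phi\in\V$. Subtracting \eqref{e:split} gives \eqref{e:v}, and the bound for $v$ follows from (i).

Finally, let $w$ be the difference of two weak solutions. Since $g\in L^1(\Omega^c)$, we have $\arctan w\in\V_g$, and hence $\E(w,\arctan w)=0$. As $\arctan$ is strictly increasing, $w(x)=w(y)$ for almost every $(x,y)\in\Omega\times\rn$. Thus $w$ is constant, and $\int_\Omega w\,dx=0$ forces $w=0$. This completes the proof of Lemma~\ref{l:energy}.
\end{proof}

\section{Weighted energy estimate}\label{s3}

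In this section, $g$, $b$, $f$, $u$, and $v$ are as in Lemma~\ref{l:energy}. Recall that $v=u$ in $\Omega$. For any $\eps\ge0$ and $w\in\V$, define
\begin{equation*}
e_\eps(w,x):=\int_{\rn}\frac{K(x,y)|w(x)-w(y)|^2}{[d(x,y)+\eps]^s}\,dy
\qquad\text{and}\qquad
\W_\eps(w):=\int_\Omega e_\eps(w,x)\,dx.
\end{equation*}
Our goal \eqref{e:key} is a bound for $\W_0(u)$. The parameter $\eps$ serves only to make the absorbed quantity finite: for $\eps>0$, we have $\W_\eps(w)\lesssim\eps^{-s}\E(w,w)<\infty$.

\subsection{Energy in a boundary layer}

The next lemma is our substitute for the Rellich identity.

\begin{lemma}\label{l:layer}
For any $t\in(0,t_0]$,
\begin{equation}\label{e:layer}
\int_\Omega\int_{\{y:\,d(x,y)<t\}}K(x,y)|v(x)-v(y)|^2\,dy\,dx
\lesssim t\,\E(v,v)+\int_\Omega|f|\,|u-u\circ\Phi_t|\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_t:=v\circ\Phi_t$ and $\Omega_t:=\Phi_t(\Omega)\subset\Omega$. The map $(x,y)\mapsto(\Phi_t(x),\Phi_t(y))$ carries $\mathcal Q_\Omega$ onto $\mathcal Q_{\Omega_t}\subset\mathcal Q_\Omega$. Changing variables and using \eqref{e:dist}, we find that $v_t\in\V$ and
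\begin{equation*}
\E(v_t,v_t)\le(1+Ct)\mathcal E_{\Omega_t}(v,v)\le\mathcal E_{\Omega_t}(v,v)+Ct\,\E(v,v).
\end{equation*}
On the other hand, by \eqref{e:v},
\begin{equation*}
\E(v,v)-\E(v_t,v_t)=2\E(v,v-v_t)-\E(v-v_t,v-v_t)\le2\int_\Omega f\,(u-u\circ\Phi_t)\,dx.
\end{equation*}
Adding the two inequalities, we obtain
\begin{equation*}
\frac{c_{(n,s)}}2\iint_{\mathcal Q_\Omega\setminus\mathcal Q_{\Omega_t}}K(x,y)|v(x)-v(y)|^2\,dx\,dy
\le Ct\,\E(v,v)+2\int_\Omega f\,(u-u\circ\Phi_t)\,dx.
\end{equation*}
If $x\in\Omega$ and $d(x,y)<t$, then $\delta(x)<t$ and $\delta(y)<t$. By \eqref{e:flow}, neither point lies in $\Omega_t$, so $(x,y)\in\mathcal Q_\Omega\setminus\mathcal Q_{\Omega_t}$. This completes the proof of Lemma~\ref{l:layer}.
\end{proof}

\subsection{Interior estimate}

Let $L^1_s:=L^1(\rn,(1+|y|)^{-n-2s}\,dy)$. For $R>0$, let
\begin{equation*}
P_R(y):=p_{n,s}\frac{R^{2s}}{(|y|^2-R^2)^s|y|^n}\mathbf 1_{\{|y|>R\}},
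\end{equation*}
where $p_{n,s}$ is chosen so that $\int_{\rn}P_R\,dy=1$. The classical mean value formula is the Poisson formula at the center of a ball (see \cite[Theorem 2.10]{Bu16}). It states that, if $h\in C^\infty(\rn)\cap L^1_s$ and $(-\Delta)^sh=0$ near $\overline{B(x,R)}$, then
\begin{equation}\label{e:mv}
h(x)=(P_R*h)(x).
\end{equation}

\begin{lemma}\label{l:int}
After modification on a null set, $u$ is smooth in $\Omega$. For any integer $m\ge1$, any $\eps\ge0$, and any $x\in\Omega$,
\begin{equation}\label{e:int}
\frac{\delta(x)^{2m-2s}}{[\delta(x)+\eps]^s}[M_mu(x)]^2\lesssim e_\eps(u,x).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in C_{\rm c}^\infty((1/2,1))$ with integral $1$, and let
\begin{equation*}
\psi(y):=\int_{1/2}^1\theta(R)P_R(y)\,dR=p_{n,s}|y|^{1-n}\int_0^1\theta(\tau|y|)\frac{\tau^{2s}}{(1-\tau^2)^s}\,d\tau.
\end{equation*}
The second expression shows that $\psi$ is smooth and vanishes near the origin. Differentiating the first for $|y|\ge2$ shows that $|D^m\psi(y)|\lesssim(1+|y|)^{-n-2s}$ for any $m\ge0$. Hence $\psi_r:=r^{-n}\psi(\cdot/r)=\int_{1/2}^1\theta(R)P_{rR}\,dR$ has integral $1$ and satisfies
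\begin{equation}\label{e:psi}
|D^m\psi_r(y)|\lesssim r^{2s-m}(r+|y|)^{-n-2s}.
\end{equation}

Since $\int_{\rn}K(x,y)|u(x)-u(y)|^2\,dy<\infty$ for some $x\in\Omega$, we have $u\in L^1_s$. By \eqref{e:weak} and the symmetry of $K$, $\int_{\rn}u(-\Delta)^s\phi\,dx=\E(u,\phi)=0$ for any $\phi\in C_{\rm c}^\infty(\Omega)$. Therefore the mollification of $u$ at scale $\eta$ is $s$-harmonic in $\Omega\cap\{\delta>\eta\}$. We apply \eqref{e:mv} to it, average over the radius, and let $\eta\to0^+$. The mollifications converge to $u$ in $L^1_s$, so $u=\psi_r*u$ almost everywhere in $\Omega\cap\{\delta>r\}$ for any $r>0$. This proves the smoothness.

Now let $x\in\Omega$, $r:=\delta(x)/2$, and $\xi\in B(x,r)$. Then $\delta(\xi)>r$, and $d(x,y)\le3(r+|\xi-y|)$ for any $y\in\rn$. As $D^m\psi_r$ has integral zero for $m\ge1$, \eqref{e:psi} gives
\begin{equation*}
|D^mu(\xi)|=\left|\int_{\rn}D^m\psi_r(\xi-y)[u(y)-u(x)]\,dy\right|\lesssim r^{2s-m}\int_{\rn}\frac{|u(y)-u(x)|}{d(x,y)^{n+2s}}\,dy.
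\end{equation*}
By the Cauchy--Schwarz inequality and the bounds $d^{-n-2s}\le K$ and $(d+\eps)^s\le d^s+\eps^s$, we conclude that
\begin{equation*}
|D^mu(\xi)|^2\lesssim r^{4s-2m}e_\eps(u,x)\int_{\rn}\frac{d(x,y)^s+\eps^s}{d(x,y)^{n+2s}}\,dy\lesssim r^{2s-2m}(r+\eps)^se_\eps(u,x).
\end{equation*}
This completes the proof of Lemma~\ref{l:int}.
\end{proof}

\subsection{Hardy inequality and absorption}

The following inequality of Hardy type is an instance of Schur's test.

\begin{lemma}\label{l:hardy}
For any Borel function $F:\Omega\to[0,\infty)$,
\begin{equation}\label{e:hardy}
\int_\Omega\delta(x)^{-s}\left[\int_0^{t_0}t^{-s}F(\Phi_t(x))\,dt\right]^2dx\lesssim\int_\Omega\delta^{2-3s}F^2\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta:=3(1-s)/2$, so that $s<1<s+\beta$. By \eqref{e:flow},
\begin{equation*}
\int_0^{t_0}t^{-s}\delta(\Phi_t(x))^{-\beta}\,dt\le\int_0^\infty t^{-s}\max\{\delta(x),t\}^{-\beta}\,dt\sim\delta(x)^{-(1-s)/2}.
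\end{equation*}
We apply the Cauchy--Schwarz inequality in $t$ and then substitute $y=\Phi_t(x)$, using \eqref{e:dist}. This bounds the left-hand side of \eqref{e:hardy} by a multiple of
\begin{align}\label{e:schur}
&\int_0^{t_0}\int_\Omega t^{-s}\delta(x)^{-(1+s)/2}(\delta^\beta F^2)(\Phi_t(x))\,dx\,dt\notag\\
&\quad\lesssim\int_\Omega\delta(y)^\beta F(y)^2\int_0^{T(y)}t^{-s}\delta(\Phi_{-t}(y))^{-(1+s)/2}\,dt\,dy,
\end{align}
where $T=T(y):=\sup\{\tau\in[0,t_0]:\Phi_{-\tau}(y)\in\Omega\}$.

If $0\le t<\tau\le t_0$ and $\Phi_{-\tau}(y)\in\Omega$, then \eqref{e:flow} gives $\delta(\Phi_{-t}(y))\ge\tau-t$. Hence $\delta(\Phi_{-t}(y))\ge T-t$ for any $t\in[0,T)$, and in particular $T\le\delta(y)$. Since the flow has speed less than $\Lambda$, we also have $T\ge\min\{t_0,\delta(y)/\Lambda\}\gtrsim\delta(y)$. The last inner integral in \eqref{e:schur} is therefore at most
\begin{equation*}
\int_0^Tt^{-s}(T-t)^{-(1+s)/2}\,dt\sim T^{(1-3s)/2}\sim\delta(y)^{2-3s-\beta}.
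\end{equation*}
This completes the proof of Lemma~\ref{l:hardy}.
\end{proof}

We can now prove \eqref{e:key}.

\begin{proposition}\label{p:key}
The weak solution $u$ to \eqref{e:problem} satisfies $\W_0(u)\lesssim\|g\|_{\Xs}^2$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. For any $\tau\ge0$,
\begin{equation}\label{e:weight}
(\tau+\eps)^{-s}-t_0^{-s}\le\int_0^{t_0}\mathbf 1_{\{t>\tau\}}\frac{s\,dt}{(t+\eps)^{1+s}}\le(\tau+\eps)^{-s}.
\end{equation}
Multiply \eqref{e:layer} by $s(t+\eps)^{-1-s}$ and integrate over $t\in(0,t_0)$. On the left, use the first inequality in \eqref{e:weight} with $\tau=d(x,y)$. On the right, use $\int_0^{t_0}t^{-s}\,dt<\infty$, the bound
\begin{equation*}
|u(x)-u(\Phi_t(x))|\le\Lambda\int_0^t|\nabla u(\Phi_\tau(x))|\,d\tau,
\end{equation*}
and the second inequality in \eqref{e:weight}. The result is
\begin{equation}\label{e:integrated}
\W_\eps(v)\lesssim\E(v,v)+\int_\Omega|f(x)|\int_0^{t_0}\frac{|\nabla u(\Phi_\tau(x))|}{(\tau+\eps)^s}\,d\tau\,dx.
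\end{equation}

Let $F:=[\delta/(\delta+\eps)]^{s/2}|\nabla u|$. By \eqref{e:int} with $m=1$, we have $\int_\Omega\delta^{2-3s}F^2\,dx\lesssim\W_\eps(u)$. Since $\tau\le\delta(\Phi_\tau(x))$ by \eqref{e:flow},
\begin{equation*}
\left(\frac\tau{\tau+\eps}\right)^s\le\left(\frac\tau{\tau+\eps}\right)^{s/2}\le\left[\frac{\delta(\Phi_\tau(x))}{\delta(\Phi_\tau(x))+\eps}\right]^{s/2}.
\end{equation*}
Thus the inner integral in \eqref{e:integrated} is at most $\int_0^{t_0}\tau^{-s}F(\Phi_\tau(x))\,d\tau$. From the Cauchy--Schwarz inequality and Lemmas~\ref{l:hardy} and~\ref{l:energy}, it follows that
\begin{align*}
\W_\eps(v)&\lesssim\E(v,v)+\left(\int_\Omega\delta^s|f|^2\,dx\right)^{1/2}\left(\int_\Omega\delta^{2-3s}F^2\,dx\right)^{1/2}\\
&\lesssim\|g\|_{\Xs}^2+\|g\|_{\Xs}\W_\eps(u)^{1/2}.
\end{align*}
Moreover, $\W_\eps(b)$ is at most the second term in \eqref{e:data}. Hence
\begin{equation*}
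\W_\eps(u)\le2\W_\eps(v)+2\W_\eps(b)\le C\|g\|_{\Xs}^2+\frac12\W_\eps(u).
\end{equation*}
As $\W_\eps(u)<\infty$, we conclude that $\W_\eps(u)\le2C\|g\|_{\Xs}^2$. Letting $\eps\to0^+$ and using monotone convergence completes the proof of Proposition~\ref{p:key}.
\end{proof}

\section{Non-tangential maximal and Sobolev estimates}\label{s4}

It remains to pass from weighted integrals to the norms in Theorem~\ref{t1}. The two lemmas that do so make no use of the equation.

\subsection{Non-tangential maximal estimate}

\begin{lemma}\label{l:nt}
For any $w\in C^1(\Omega)$,
\begin{equation*}
\left\|\left(\delta^{1-s}|\nabla w|\right)^*\right\|_{L^2(\Omega^c,\sigma_s)}^2\lesssim\int_\Omega\delta^{2-3s}(M_1w)^2\,dx.
\end{equation*}
\end{lemma}

\begin{proof}
Let $z\in\Omega^c$, $\xi\in\Gamma(z)$, and $x\in B(\xi,\delta(\xi)/3)$. Then $\frac23\delta(\xi)<\delta(x)<\frac43\delta(\xi)$, so $|x-\xi|<\delta(x)/2$ and $|x-z|<4\delta(x)$. In particular, $|\nabla w(\xi)|\le M_1w(x)$. Averaging over $x$ and taking the supremum over $\xi$, we obtain
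\begin{equation*}
\left[\left(\delta^{1-s}|\nabla w|\right)^*(z)\right]^2\lesssim\int_{\{x\in\Omega:\,|x-z|<4\delta(x)\}}\delta^{2-2s-n}(M_1w)^2\,dx.
\end{equation*}
Since $a_s\le\delta^{-s}$, Lemma~\ref{l:geom}(i) gives $\sigma_s(\Omega^c\cap B(x,4\delta(x)))\lesssim\delta(x)^{n-s}$. Integrating in $z$ with respect to $\sigma_s$ and using Fubini's theorem completes the proof of Lemma~\ref{l:nt}.
\end{proof}

\subsection{Sobolev estimate}

\begin{lemma}\label{l:sob}
For any $w\in\V$ that is smooth in $\Omega$,
\begin{equation*}
\|w\|_{H^{3s/2}(\Omega)}^2\lesssim\|w\|_{L^2(\Omega)}^2+\W_0(w)+\sum_{m=1}^2\int_\Omega\delta^{2m-3s}(M_mw)^2\,dx.
\end{equation*}
\end{lemma}

\begin{proof}
We use \eqref{e:norm}. Call a pair $(x,y)\in\Omega\times\Omega$ \emph{near} if $|x-y|<\delta(x)/2$, and \emph{far} otherwise. For a far pair,
\begin{equation}\label{e:far}
\max\{\delta(x),\delta(y)\}\le d(x,y)\le3|x-y|.
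\end{equation}
By the mean value theorem, for any $\gamma\in(0,1)$ and $m\in\{1,2\}$, the near pairs contribute at most $C\int_\Omega\delta^{2-2\gamma}(M_mw)^2\,dx$ to $[D^{m-1}w]_\gamma^2$.

If $3s/2<1$, take $m=1$ and $\gamma=3s/2$, so that $2-2\gamma=2-3s$. By \eqref{e:far}, the far pairs contribute at most $3^s\W_0(w)$ to $[w]_\gamma^2$, and the assertion follows.

If $3s/2\ge1$, then $\|\nabla w\|_{L^2(\Omega)}^2\lesssim\int_\Omega\delta^{2-3s}|\nabla w|^2\,dx$, which settles the case $3s/2=1$. If $3s/2>1$, take in addition $m=2$ and $\gamma=3s/2-1$, so that $2-2\gamma=4-3s$. By \eqref{e:far} and symmetry, the far pairs contribute to $[\nabla w]_\gamma^2$ at most
\begin{equation*}
4\int_\Omega|\nabla w(x)|^2\int_{|x-y|\ge\delta(x)/3}\frac{dy}{|x-y|^{n+2\gamma}}\,dx\lesssim\int_\Omega\delta^{2-3s}|\nabla w|^2\,dx.
\end{equation*}
This completes the proof of Lemma~\ref{l:sob}.
\end{proof}

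\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t1}]
Lemma~\ref{l:energy}(ii) gives the existence and uniqueness of $u$, together with $\|u\|_{L^2(\Omega)}\lesssim\|g\|_{\Xs}$. Lemma~\ref{l:int} gives the smoothness. Integrating \eqref{e:int} with $\eps=0$ over $\Omega$ and applying Proposition~\ref{p:key}, we find that, for any integer $m\ge1$,
\begin{equation}\label{e:final}
\int_\Omega\delta^{2m-3s}(M_mu)^2\,dx\lesssim\W_0(u)\lesssim\|g\|_{\Xs}^2.
\end{equation}
The case $m=1$ contains \eqref{e:grad}. Combining \eqref{e:final} with Lemmas~\ref{l:nt} and~\ref{l:sob} yields \eqref{e:nt} and \eqref{e:sob}, respectively. This completes the proof of Theorem~\ref{t1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Since $|D^mu|\le M_mu$ in $\Omega$, the assertion follows from \eqref{e:final}.
\end{proof}

\end{document}
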